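\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{bigadd}[bigthm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{convent}{Conventions}
\newtheorem*{out}{Outline}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Kirchhoff's theorems from one determinant]
{Kirchhoff's theorems in higher dimensions from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the network and matrix-tree theorems of
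Catanzaro, Chernyak and Klein for finite CW complexes. Each cycle
determines a decomposition of the Laplacian into operators of rank at most
one. When the determinant is expanded along this decomposition, the
constant term is the matrix-tree theorem and the linear term is the network
theorem. The formula for Reidemeister torsion follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Two formulas involving the spanning trees of a graph go back to
Kirchhoff's paper of 1847 \cite{Ki}. One computes the current in a
resistive network, and the other computes the determinant of the Laplacian.
Catanzaro, Chernyak and Klein \cite{CCK1} extended both to finite CW
complexes. They obtain the first by exchanging cells between trees, as
Nerode and Shank \cite{NS} did for graphs. They then integrate it to obtain
the second, and find the constant of integration by a low temperature
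limit.

The purpose of this note is to read off both formulas from a single
expansion of a single determinant. Statements A--F below are the results of
\cite{CCK1}, with the same letters and in the same generality. They will
all be derived from Theorem~\ref{thm:identity}.

\subsection*{The network theorem}
Let $X$ be a finite connected CW complex of dimension at most $d$, where
$d\ge 1$. Write $X_k$ for its set of $k$-cells, $X^{(k)}$ for its
$k$-skeleton and $\beta_k(X)$ for its $k$-th Betti number. The cellular
chains carry the inner product $\langle\ ,\ \rangle$ in which the cells are
orthonormal, and $\partial^*$ is the adjoint of the boundary operator
$\partial$. We abbreviate the chains, cycles and boundaries of interest by
\[
C=C_d(X;\R),\qquad Z=Z_d(X;\R),\qquad B=B_{d-1}(X;\R).
\]
Give each $d$-cell $b$ a resistance $r_b>0$. Define $R\colon C\to C$ by
$Rb=r_bb$, and put $\langle u,v\rangle_R=\langle Ru,v\rangle$.

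\begin{defn}
A subcomplex $T$ with $X^{(d-1)}\subset T\subset X$ is a
\emph{spanning tree} if $H_d(T;\Z)=0$ and
$\beta_{d-1}(T)=\beta_{d-1}(X)$.

Such a $T$ determines a linear map $\bar T\colon C\to Z$. It sends the
$d$-cells of $T$ to zero, and it sends any other $d$-cell $b$ to the unique
real cycle of $T\cup b$ in which $b$ has coefficient $1$.
\end{defn}

For $Y=X$ or $Y=T$, let $\theta_Y$ be the number of torsion elements of
$H_{d-1}(Y;\Z)$. Set
\[
w_T=\theta_T^2\prod_{b\in T_d}r_b^{-1},\qquad \Delta=\sum_Tw_T .
\]
Here and below, $T$ runs through the spanning trees of $X$.

\begin{bigthm}[Higher Projection Formula]\label{thm:projection}
The operator
\[
P=\tfrac1\Delta\sum_Tw_T\bar T
\]
is the projection of $C$ onto $Z$ that is orthogonal for
$\langle\ ,\ \rangle_R$.
\end{bigthm}

\begin{bigadd}[Higher Network Theorem]\label{add:network}
To each $\mathbf V\in C$ there corresponds exactly one $z\in Z$ for which
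$\mathbf V-Rz$ lies in the image of $\partial^*$. Its coefficient on a
$d$-cell $b$ is
\[
\langle z,b\rangle
=\tfrac1\Delta\sum_T\tfrac{w_T}{r_b}\langle\mathbf V,\bar Tb\rangle .
\]
\end{bigadd}

\subsection*{The matrix-tree theorem}
The weighted Laplacian is the operator
$\cL^R=\partial R^{-1}\partial^*\colon B\to B$. We write $\cL^T$ for the
same operator formed from a spanning tree $T$ in place of $X$. For $Y=X$ or
$Y=T$, let $\mu_Y$ be the squared covolume of the lattice
$B_{d-1}(Y;\Z)$. Put $\gamma_X=\mu_X/\theta_X^2$.

\begin{bigthm}[Higher Weighted Matrix-Tree Theorem]\label{thm:matrix-tree}
\[
\det\cL^R=\gamma_X\sum_Tw_T .
\]
\end{bigthm}

In the next two statements all resistances equal $1$, and $\cL$ stands for
$\cL^R$.

\begin{bigcor}\label{cor:unweighted}
$\det\cL=\gamma_X\sum_T\theta_T^2$.
\end{bigcor}

\begin{bigadd}\label{add:mu}
$\det\cL=\sum_T\det\cL^T=\sum_T\mu_T$.
\end{bigadd}

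\subsection*{Reidemeister torsion}
For each $k\ge0$, choose a basis $\mathfrak h_k$ of the lattice which is
the image of $H_k(X;\Z)$ in $H_k(X;\R)$. Let $\tau(X;\mathfrak h)$ be the
resulting Reidemeister torsion, whose definition is recalled in
\S\ref{sec:torsion}. We need the following notation:
\begin{itemize}
\item $\mathcal T_{k+1}$ is the set of spanning trees of $X^{(k+1)}$,
taking $d=k+1$;
\item $\theta_k$ is the number of torsion elements of $H_k(X;\Z)$;
\item $\mu_k$ is the squared covolume of $B_k(X;\Z)$;
\item $\eta_k$ is the Gram determinant of $\mathfrak h_k$, when each class
is represented by the cycle orthogonal to $B_k(X;\R)$.
\end{itemize}

\begin{bigthm}[Torsion-Tree Theorem]\label{thm:torsion}
With $\delta_k=\eta_k\mu_k/\theta_k^2$,
\[
\tau^2(X;\mathfrak h)=\prod_{k\ge0}
\Bigl(\delta_k\sum_{T\in\mathcal T_{k+1}}\theta_T^2\Bigr)^{(-1)^k}.
\]
\end{bigthm}

\subsection*{One identity for both of Kirchhoff's theorems}
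The Laplacian is a sum of operators of rank at most one, indexed by the
$d$-cells. A cycle is a linear relation among the boundaries of these
cells, and it can be used to change the summands without changing their
sum. Expanding the determinant after this change gives our main formula.

\begin{bigthm}\label{thm:identity}
For every chain $c\in C$ and every cycle $z\in Z$,
\[
\det\cL^R=\gamma_X\sum_Tw_T
\bigl(1+\langle c-\bar Tc,z\rangle_R\bigr).
\]
\end{bigthm}

The case $z=0$ is Theorem~\ref{thm:matrix-tree}. Since the left side does
not involve $z$, the term linear in $z$ must vanish, and this is
Theorem~\ref{thm:projection}.

\begin{rem}[Earlier proofs]
Both theorems have proofs shorter than those in \cite{CCK1}. Matrix-tree
theorems in higher dimensions are usually derived from the Cauchy--Binet
formula, following Kalai \cite{Ka}. For arbitrary complexes this is done by
Lyons \cite{L2} and by Duval, Klivans and Martin \cite[\S3]{DKM}.

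The linear algebra behind Theorem~\ref{thm:projection} goes back to Jacobi
\cite{J} and has been found several times \cite{Ma,Be,BT,L1}. Kassel and
L\'evy \cite{KL} survey much of this history, and \cite{CCK2} observes that
the results of \cite{Be,BT} give another proof of
Theorem~\ref{thm:projection}. The shortest earlier argument we know, and
the closest to ours, is that of Ben-Tal and Teboulle \cite{BT} (see also
\cite{KL}). It uses Cauchy--Binet to sum the weights. It then writes each
coordinate of each tree's solution by Cramer's rule, and sums again by
Cauchy--Binet. Derezi\'nski and Warmuth \cite{DW} obtain both sums by
inductions that delete one column at a time, using the Sherman--Morrison
formula for the second.
\end{rem}

\begin{rem}[What is simplified]
Our tools are classical. Lemma~\ref{lem:expand} is a coordinate-free form
of Cauchy--Binet, and at $z=0$ our argument is the usual proof of
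Theorem~\ref{thm:matrix-tree}, so no new idea is claimed for that theorem
taken alone. Rank one expansions of Laplacians appear in \cite{Bu}, and
rank one perturbations of determinant identities appear in
\cite[\S2]{DM}.

What we add is the decomposition \eqref{eq:f} of the Laplacian along a
cycle. With it, Theorem~\ref{thm:projection} no longer needs an argument of
its own: the second summation disappears, along with the minors and
Cramer's rule. The proof of Theorems \ref{thm:projection} and
\ref{thm:matrix-tree} uses no exchange of cells, induction, limit, exact
sequence or inverse Laplacian.
\end{rem}

\begin{convent}
The covolume of a lattice is measured in its real span, using
$\langle\ ,\ \rangle$. A sublattice of index $t$ has $t$ times the
covolume. The zero lattice has covolume $1$, and the operator on the zero
space has determinant $1$. We put $m=\dim B$.
\end{convent}

\begin{out}
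In \S\ref{sec:trees} we translate trees and their weights into linear
algebra. In \S\ref{sec:proof} we prove Theorem~\ref{thm:identity} and
deduce statements A--E. The generalization of
Theorem~\ref{thm:matrix-tree} given in \cite[\S6]{CCK1} is recovered in
\S\ref{sec:general}, and Theorem~\ref{thm:torsion} in
\S\ref{sec:torsion}. No result of \cite{CCK1} is assumed.
\end{out}

\section{Spanning trees and their weights}\label{sec:trees}

Subcomplexes of $X$ that contain $X^{(d-1)}$ correspond to subsets of
$X_d$.

\begin{lem}\label{lem:basis}
A subcomplex $T\supset X^{(d-1)}$ is a spanning tree if and only if the
vectors $\partial b$, $b\in T_d$, form a basis of $B$.
\end{lem}

\begin{proof}
The condition $H_d(T;\Z)=0$ says that these integer vectors are independent
over $\Z$, or equivalently over $\R$. As $T$ and $X$ have the same
$(d-1)$-cycles, the condition $\beta_{d-1}(T)=\beta_{d-1}(X)$ says that
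they span $B$.
\end{proof}

In particular, spanning trees exist and $\Delta>0$. Moreover, each $v\in B$
is the boundary of exactly one chain $s_Tv\in C_d(T;\R)$. For a $d$-cell
$b$, the cycle $b-s_T\partial b$ is zero if $b\in T_d$, and otherwise it is
the cycle of $T\cup b$ in which $b$ has coefficient $1$. Thus
\begin{equation}\label{eq:section}
c-\bar Tc=s_T\partial c\qquad\text{for all }c\in C .
\end{equation}
Since $\partial^*v=\sum_b\langle v,\partial b\rangle b$, the two Laplacians
act on $v\in B$ by
\begin{equation}\label{eq:laplacians}
\cL^Rv=\sum_{b\in X_d}r_b^{-1}\langle v,\partial b\rangle\,\partial b,
\qquad
\cL^Tv=\sum_{b\in T_d}r_b^{-1}\langle v,\partial b\rangle\,\partial b .
\end{equation}

The next lemma is the only point at which torsion enters the proof. The
index computation in it is standard; compare \cite[\S6]{CCK1}.

\begin{lem}\label{lem:weight}
Every spanning tree $T$ satisfies
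\[
\det\cL^T=\mu_T\prod_{b\in T_d}r_b^{-1}=\gamma_Xw_T .
\]
\end{lem}

\begin{proof}
Let $D$ be the square matrix whose columns are the $\partial b$,
$b\in T_d$, written in an orthonormal basis of $B$. Then $\cL^T$ has matrix
$D\operatorname{diag}(r_b^{-1})D^*$, and $(\det D)^2=\mu_T$. This gives the
first equality.

Let $\Lambda=B\cap C_{d-1}(X;\Z)$, and let $Y$ be $T$ or $X$. An integral
$(d-1)$-cycle has a nonzero multiple in $B_{d-1}(Y;\Z)$ exactly when it
lies in the real span of that lattice, which is $B$. So the torsion
subgroup of $H_{d-1}(Y;\Z)$ is $\Lambda/B_{d-1}(Y;\Z)$. Hence
$\mu_T/\theta_T^2$ and $\mu_X/\theta_X^2$ both equal the squared covolume
of $\Lambda$, which gives the second equality.
\end{proof}

\section{Proof of Theorem \ref{thm:identity} and of statements A--E}
\label{sec:proof}

\begin{lem}\label{lem:expand}
Let $(f_b)_{b\in I}$ be a finite family of operators of rank at most one on
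an $m$-dimensional vector space. Then
\[
\det\Bigl(\sum_{b\in I}f_b\Bigr)
=\sum_{S\subset I,\ |S|=m}\det\Bigl(\sum_{b\in S}f_b\Bigr).
\]
\end{lem}

\begin{proof}
Fix a basis $e_1,\dots,e_m$. By linearity in each column, the left side is
the sum of $\det(f_{b_1}e_1,\dots,f_{b_m}e_m)$ over all
$(b_1,\dots,b_m)\in I^m$. A term with a repeated index has two dependent
columns, so it vanishes. Group the other terms by the set
$S=\{b_1,\dots,b_m\}$. The group belonging to $S$ is the same expansion for
$\sum_{b\in S}f_b$.
\end{proof}

We also use the fact that, for a linear form $\lambda$ and a vector $p$,
the operator $v\mapsto v+\lambda(v)p$ has determinant $1+\lambda(p)$. This
is clear if $p=0$, and otherwise the operator is triangular in any basis
that begins with $p$.

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Put $p=\partial c$. For each $d$-cell $b$, define an operator of rank at
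most one on $B$ by
\begin{equation}\label{eq:f}
f_b(v)=r_b^{-1}\langle v,\partial b\rangle
\bigl(\partial b+\langle b,z\rangle_R\,p\bigr).
\end{equation}
Because $r_b^{-1}\langle b,z\rangle_R$ is the coefficient of $b$ in the
cycle $z$,
\[
\sum_{b\in X_d}f_b(v)=\cL^Rv+\langle v,\partial z\rangle\,p=\cL^Rv .
\]
Apply Lemma~\ref{lem:expand}, and consider the term of a set $S$ of $m$
cells. If the $\partial b$ with $b\in S$ do not span $B$, then some nonzero
$v\in B$ is orthogonal to all of them. This $v$ is killed by
$\sum_{b\in S}f_b$, so the term is zero.

Otherwise $S=T_d$ for a spanning tree $T$, by Lemma~\ref{lem:basis}. The
operator
\[
E_T(v)=v+\langle s_Tv,z\rangle_R\,p
\]
sends $\partial b$ to $\partial b+\langle b,z\rangle_R\,p$ for $b\in T_d$.
Comparing \eqref{eq:laplacians} with \eqref{eq:f}, we get
$\sum_{b\in S}f_b=E_T\cL^T$. By Lemma~\ref{lem:weight} and
\eqref{eq:section}, the term is therefore
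\[
\bigl(1+\langle s_Tp,z\rangle_R\bigr)\det\cL^T
=\gamma_Xw_T\bigl(1+\langle c-\bar Tc,z\rangle_R\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:projection} and
\ref{thm:matrix-tree}]
Taking $z=0$ in Theorem~\ref{thm:identity} gives
Theorem~\ref{thm:matrix-tree}. Subtract this case from the general one and
divide by $\gamma_X\Delta$. The result is
\[
\langle c-Pc,z\rangle_R=0\qquad\text{for all }c\in C,\ z\in Z .
\]
Since $Pc\in Z$, this says that $Pc$ is the orthogonal projection of $c$
onto $Z$.
\end{proof}

Corollary~\ref{cor:unweighted} and Addendum~\ref{add:mu} are
Theorem~\ref{thm:matrix-tree} and Lemma~\ref{lem:weight} with all $r_b=1$.

\begin{proof}[Proof of Addendum \ref{add:network}]
The image of $\partial^*$ in $C$ is the orthogonal complement of $Z$ for
$\langle\ ,\ \rangle$. So the condition on $z\in Z$ is that
$R^{-1}\mathbf V-z$ be orthogonal to $Z$ for $\langle\ ,\ \rangle_R$, that
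is, $z=PR^{-1}\mathbf V$. An orthogonal projection is self-adjoint, whence
\[
r_b\langle z,b\rangle=\langle PR^{-1}\mathbf V,b\rangle_R
=\langle R^{-1}\mathbf V,Pb\rangle_R=\langle\mathbf V,Pb\rangle . \qedhere
\]
\end{proof}

\begin{ex}
Attach two $2$-cells $a$ and $b$ to a circle $e$ by maps of degrees $2$ and
$3$, and give them resistance $1$. Then $\gamma_X=1$ and $\det\cL=13$. The
two spanning trees have weights $4$ and $9$, and they fill $e$ by $a/2$ and
$b/3$ respectively. For $c=b-a$ and $z=t(3a-2b)$,
Theorem~\ref{thm:identity} reads
\[
13=4\bigl(1+\tfrac32t\bigr)+9\bigl(1-\tfrac23t\bigr).
\]
\end{ex}

\section{The generalized form of Theorem \ref{thm:matrix-tree}}
\label{sec:general}

Let $A$ be a subgroup of $C_{d-1}(X;\Z)$, with real span $A_\R$ and squared
covolume $\mu(A)$. Let $P_A\colon B\to A_\R$ be the orthogonal projection.
As in \cite[\S6]{CCK1}, assume that $P_A$ maps $B_{d-1}(X;\Z)$ injectively
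onto a subgroup of $A$ of finite index $t$. Then $P_A$ is an isomorphism.
Put
\[
\cL_A=P_A\,\partial R^{-1}\partial^*\colon A_\R\to A_\R ,
\]
and define $\cL_A^T$ in the same way from a spanning tree $T$.

\begin{thm}
\[
\det\cL_A=\frac{\mu(A)\,t^2}{\theta_X^2}\sum_Tw_T=\sum_T\det\cL_A^T .
\]
\end{thm}

\begin{proof}
The adjoint $P_A^*\colon A_\R\to B$ is again an orthogonal projection, and
$\partial^*$ vanishes on $B^\perp$. Hence $\cL_A=P_A\cL^RP_A^*$, and
likewise $\cL_A^T=P_A\cL^TP_A^*$. The map $P_A$ takes a lattice of squared
covolume $\mu_X$ onto one of squared covolume $t^2\mu(A)$, so
$\det(P_AP_A^*)=t^2\mu(A)/\mu_X$. Now multiply the equalities
$\det\cL^R=\gamma_X\sum_Tw_T=\sum_T\det\cL^T$ by this number.
\end{proof}

\section{Torsion and the proof of Theorem \ref{thm:torsion}}
\label{sec:torsion}

Choose a basis $\mathfrak b_k$ of $B_k(X;\R)$ for each $k$, with
$\mathfrak b_{-1}$ empty. A basis of $C_k(X;\R)$ is obtained by listing
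$\mathfrak b_k$, then cycles representing $\mathfrak h_k$, then chains
whose boundaries are $\mathfrak b_{k-1}$. Let $M_k$ be the matrix whose
columns express this basis in terms of the cells. By definition,
\[
\tau(X;\mathfrak h)=\prod_{k\ge0}(\det M_k)^{(-1)^k}.
\]
This product depends neither on the $\mathfrak b_k$ nor on the chosen
representatives and lifts \cite[\S3]{Mi}. Its expression through Laplacians
is the standard one \cite{RS}, also used in \cite[\S7]{CCK1}. We include
the computation for completeness.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $\cL_k$ be the operator $\partial\partial^*$ on $B_k(X;\R)$.
Corollary~\ref{cor:unweighted}, applied to $X^{(k+1)}$, gives
\begin{equation}\label{eq:skeleton}
\det\cL_k=\frac{\mu_k}{\theta_k^2}\sum_{T\in\mathcal T_{k+1}}\theta_T^2>0 .
\end{equation}
Take each $\mathfrak b_k$ orthonormal, represent $\mathfrak h_k$ by cycles
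orthogonal to $B_k(X;\R)$, and lift $v\in\mathfrak b_{k-1}$ to
$\partial^*\cL_{k-1}^{-1}v$. These lifts are orthogonal to all cycles, and
\[
\langle\partial^*\cL_{k-1}^{-1}v,\partial^*\cL_{k-1}^{-1}v'\rangle
=\langle\cL_{k-1}^{-1}v,v'\rangle .
\]
Thus the Gram matrix $M_k^*M_k$ is block diagonal, with blocks of
determinants $1$, $\eta_k$ and $1/\det\cL_{k-1}$. As $\det\cL_{-1}=1$, it
follows that
\[
\tau^2(X;\mathfrak h)
=\prod_{k\ge0}\Bigl(\frac{\eta_k}{\det\cL_{k-1}}\Bigr)^{(-1)^k}
=\prod_{k\ge0}\bigl(\eta_k\det\cL_k\bigr)^{(-1)^k}.
\]
Substituting \eqref{eq:skeleton} completes the proof.
\end{proof}

\end{document}
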